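\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\HFK}{HFK}
\DeclareMathOperator{\HFL}{HFL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thm:periodic}}
\newtheorem*{introB}{Theorem~\ref{thm:annular}}

\begin{document}
\title{Khovanov homology and the Alexander polynomial detect $T(2,2g+1)$ among periodic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $g$, a periodic knot with the integral Khovanov homology and the Alexander polynomial of $T(2,2g+1)$ is $T(2,2g+1)$. If the knot has an odd period, Khovanov homology alone suffices. The main step classifies the annular knots whose annular Khovanov homology over $\F_2$ is as small as their nonzero winding number allows. In particular, annular Khovanov homology detects the closure of $\sigma_1\cdots\sigma_{n-1}$ for every $n$.
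\end{abstract}

\section{Introduction}

Khovanov homology~\cite{Kh} assigns bigraded groups $\Kh^{i,j}(L;R)$ to a link in $S^3$. It is known to detect the unknot~\cite{KM}, the trefoils~\cite{BS} and $T(2,\pm5)$~\cite{BHS}. Whether it detects $T(2,n)$ for odd $n\geq 7$ is open, even when the Alexander polynomial or knot Floer homology is also given.

The argument of Baldwin, Hu and Sivek for $T(2,5)$ has two halves. They first show that any other knot with the same homology has period two. They then rule out the quotient, a closed $5$-braid, with the help of a computer. Farber, Reinoso and Wang later treated this case with train tracks~\cite{FRW}. We carry out the second half in every genus and for every period. A knot has \emph{period} $m\geq2$ if it is invariant under a rotation of order $m$ about an axis disjoint from it.

\begin{introA}
Let $n\geq3$ be odd, and let $K$ be a periodic knot with $\Kh(K;\Z)\cong\Kh(T(2,n);\Z)$ as bigraded groups. If $K$ has no odd period, assume also that $\Delta_K\doteq\Delta_{T(2,n)}$ modulo $2$. Then $K=T(2,n)$.
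\end{introA}

We do not extend the first half, so the problem remains open for knots with no period.

The quotient of a periodic knot lies in a solid torus, and there we solve the corresponding problem completely. Let $B_n$ be the annular closure of the $n$-braid $\sigma_1\cdots\sigma_{n-1}$, and write $\AKh$ for annular Khovanov homology.

\begin{introB}
An annular knot $J$ with winding number $n\geq1$ satisfies $\dim\AKh(J;\F_2)\geq 2n$. Equality holds if and only if $J$ is isotopic to $B_n$ or its mirror.
\end{introB}

It follows that $\AKh$ detects every $B_n$ among all annular links. Binns and Martin~\cite{BM} proved this for $n=3,4,6$. Their method needs a knot Floer detection theorem for $T(2,n)$, which is unavailable for odd $n\geq7$. Related rank bounds and classifications for $\AKh$ are due to Binns~\cite{Bi} and Yang~\cite{Ya}.

The proof of Theorem~\ref{thm:annular} uses the idea behind Martin's detection of $T(2,6)$~\cite{Ma}. Thin Khovanov homology forces link Floer homology to be thin and small, and the spectral sequences to the two components then locate its generators. Like Binns and Dey~\cite{BD}, we organize these generators into zigzags. Martin's case analysis arises from an unknown grading shift. Here the annular grading tells us beforehand that $J$ is a braid and gives its exponent sum, which fixes the shift for all $n$.

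\section{Background}

\subsection{Annular Khovanov homology}

An annular link $L$ is a link in the complement of an unknot $U$, called the axis. We draw $L$ in an annulus. A generator of the Khovanov complex is a resolution whose circles are labelled $v_+$ or $v_-$. Its annular grading $k$ is the sum of the signs on the homotopically essential circles. The Khovanov differential splits as $\partial_0+\partial_-$, where $\partial_0$ preserves $k$ and $\partial_-$ lowers $k$ by $2$. The homology of $\partial_0$ is $\AKh^{i,j,k}(L)$~\cite{APS}. It is the first page of a spectral sequence converging to $\Kh(L)$, with first differential induced by $\partial_-$.

We need four results.

\begin{enumerate}
\item[(A1)] \cite{GLW} The Lie algebra $\mathfrak{sl}_2$ acts on $\AKh(L;\C)$. The weight is $k$, and the action preserves $i$ and $j-k$. The map induced by $\partial_-$ commutes with the lowering operator $f$. We write $V_a$ for the irreducible representation of highest weight $a$.

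\item[(A2)] \cite{Xi,XZ} If the largest annular grading in the support of $\AKh(L;\C)$ is $n\geq1$, and the dimension in that grading is one, then $L$ is isotopic to a closed $n$-braid. This strengthens a theorem of Grigsby and Ni~\cite{GN}, and is the annular counterpart of Martin's braid criterion~\cite[Corollary~2]{Ma}.

\item[(A3)] \cite{SZ,BPS} If $\widetilde L$ has prime period $p$ and annular quotient $L$, then for every $q$,
\[
\dim\Kh^{*,q}(\widetilde L;\F_p)\ \geq \sum_{p(j-k)+k=q}\dim\AKh^{*,j,k}(L;\F_p).
\]

\item[(A4)] \cite{Ya} There is a spectral sequence from $\AKh(L;\F_2)$ to the reduced homology $\widetilde{\Kh}(L\cup U;\F_2)$, with basepoint on $U$.
\end{enumerate}

Call reduced Khovanov homology \emph{thin} if it lies in a single grading $\delta=j-2i$. The spectral sequence in (A4) carries $j-k-2i$ to $\delta$, up to an overall shift. We check this from its construction.

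Draw $U$ as a small loop around the $w$ strands that cross a radius of the annulus, and filter by the cube of resolutions of $L$. At a vertex of this cube, the essential circles and $U$ form a connected sum of Hopf links, and the inessential circles split off. The reduced homology of this link is identified with the annular chain group, one tensor factor for each circle. Orient the circles, and let $\ell$ be their total linking number with $U$. The sum of Hopf links lies in $\delta=\ell$. Exactly $w+\ell$ of the $2w$ crossings with $U$ are positive, so before normalization it lies in $\delta=-w$. This value is the same at every vertex. Thus the labels of essential circles do not contribute to $\delta$, while the other labels and the cube height contribute as usual. This gives $j-k-2i$ up to a constant.

\subsection{Link Floer homology}

Let $L=L_1\cup L_2$ be an oriented two-component link. Its link Floer homology $\widehat{\HFL}(L)$, always taken over $\F_2$, has a Maslov grading $M$ and Alexander gradings $(a_1,a_2)$. It is \emph{thin} if $M-a_1-a_2$ is constant on it.

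\begin{enumerate}
\item[(F1)] \cite{OS1} The dimensions in gradings $(a_1,a_2)$ and $(-a_1,-a_2)$ agree. The graded Euler characteristic is
\[
\pm(x^{1/2}-x^{-1/2})(y^{1/2}-y^{-1/2})\Delta_L(x,y),
\]
where $\Delta_L$ is symmetrized.

\item[(F2)] \cite{OS1} The space $\widehat{\HFL}(L)$ carries a differential that lowers $M$ by one and raises neither Alexander grading. Its homology has dimension two. The part of this differential preserving $a_2$ has homology $\widehat{\HFK}(L_2)\otimes\F_2^2$, with $a_2$ shifted up by half the linking number. The same holds with the components exchanged.

\item[(F3)] \cite{Ni,OS2} The largest value of $a_1+a_2$ on the support is $(2-\chi)/2$. Here $\chi$ is the largest Euler characteristic of a Seifert surface for $L$ without closed components.

\item[(F4)] \cite{Na} If $\widetilde{\Kh}(L;\F_2)$ is thin of dimension $r$, then $\widehat{\HFL}(L)$ is thin of dimension at most $2r$.
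\end{enumerate}

Statement (F4) is the $\F_2$ version of the step for which Martin uses Dowlin's spectral sequence~\cite{Do}. Nahm's spectral sequence starts at the reduced Khovanov homology of the mirror and respects relative $\delta$-gradings. It converges to the homology of a complex $C$ over $\F_2[X]$. In $C$, discs avoid the basepoints of the marked component and are weighted by $X^{n_z+n_w}$ at the other. Both $X$ and the differential have degree $-1$ for the grading $M-a_1-a_2$, and $H(C/XC)=\widehat{\HFL}(L)$. The long exact sequence for multiplication by $X$ gives $\dim H_s(C/XC)\leq2\dim H_s(C)$ in every degree $s$, which yields (F4).

\subsection{The winding number bounds annular Khovanov homology}

The inequality in Theorem~\ref{thm:annular} comes from a standard Euler characteristic computation, which we include for completeness. Set
\[
\chi_L(t)=\sum_{i,j,k}(-1)^it^k\dim\AKh^{i,j,k}(L).
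\]
This does not depend on the coefficient field.

\begin{prop}\label{prop:euler}
If the components of $L$ have winding numbers $n_1,\dots,n_l$, then $\chi_L(t)=\prod_s(t^{n_s}+t^{-n_s})$.
\end{prop}

\begin{proof}
Let $D$ be a diagram with $c_-$ negative crossings. Then $\chi_L=(-1)^{c_-}\langle D\rangle$. The bracket satisfies $\langle D\rangle=\langle D_0\rangle-\langle D_1\rangle$ at each crossing, and assigns a factor $2$ to an inessential circle and $t+t^{-1}$ to an essential one. A crossing change negates both $\langle D\rangle$ and $(-1)^{c_-}$. Hence $\chi_L$ depends only on the homotopy classes of the components. Placing the components in disjoint concentric annuli shows that it is multiplicative. A null-homotopic component contributes $2$, so it remains to treat $B_n$.

Let $P_s$ exchange the factors $s$ and $s+1$ of $(\C^2)^{\otimes n}$. The Temperley--Lieb algebra with loop value $2$ acts on this space by $e_s=1-P_s$. The bracket of the annular closure of an element is its trace after composing with $\operatorname{diag}(t,t^{-1})^{\otimes n}$. The crossing $\sigma_s$ acts by $1-e_s=P_s$. So $\sigma_1\cdots\sigma_{n-1}$ permutes the factors cyclically, and the trace is $t^n+t^{-n}$.
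\end{proof}

\begin{cor}\label{cor:bound}
If $J$ is an annular knot with winding number $n\geq1$, then $\AKh(J;\C)$ contains $V_n\oplus V_{n-2}$, where $V_{-1}=0$. In particular, $\dim\AKh(J)\geq2n$ over every field.
\end{cor}

\begin{proof}
The polynomial $t^n+t^{-n}$ is the character of $V_n$ minus that of $V_{n-2}$, and irreducible characters are linearly independent. The last claim follows by universal coefficients.
\end{proof}

\section{Annular Khovanov homology detects $B_n$}

\begin{thm}\label{thm:annular}
An annular knot $J$ with winding number $n\geq1$ satisfies $\dim\AKh(J;\F_2)\geq 2n$. Equality holds if and only if $J$ is isotopic to $B_n$ or its mirror.
\end{thm}

We deduce the theorem from two propositions.

\begin{prop}\label{prop:braid}
Suppose $J$ has winding number $n\geq2$ and $\dim\AKh(J;\F_2)=2n$. After possibly mirroring $J$, the following hold.
\begin{enumerate}
\item[(a)] $J$ is unknotted in $S^3$ and is the closure of an $n$-braid with exponent sum $1-n$.
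\item[(b)] $\widetilde{\Kh}(J\cup U;\F_2)$ is thin of dimension at most $2n$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:annulus}
If $n\geq2$ and $J$ satisfies (a) and (b), then $J\cup U$ bounds an embedded annulus.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:annular} from Propositions~\ref{prop:braid} and~\ref{prop:annulus}]
The inequality is Corollary~\ref{cor:bound}. The link $T(2,n)$ is the closure of $(\sigma_1\cdots\sigma_{n-1})^2$, so it has period two with quotient $B_n$. Its Khovanov homology over $\F_2$ has dimension $2n$. By (A3), equality holds for $B_n$, and hence for its mirror.

Conversely, suppose equality holds for $J$. If $n=1$, then $\AKh(J;\C)=V_1$, and $J=B_1$ by (A2). If $n\geq2$, the propositions give an annulus between $J$ and $U$. We can slide $J$ along it onto the boundary of a tubular neighborhood of $U$. So $J$ is an $(n,m)$ torus curve in the solid torus, for some $m$. Since $J$ is unknotted and $n\geq2$, we have $m=\pm1$.
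\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:braid}]
Corollary~\ref{cor:bound} and universal coefficients give
\[
\AKh(J;\C)=V_n\oplus V_{n-2}.
\]
They also show that the dimensions over $\F_2$ and $\C$ agree in every trigrading. By (A2), $J$ is the closure of an $n$-braid $\beta$. This braid is nontrivial, because its closure is connected and $n\geq2$.

We next locate the two summands. The chains used for this come from Plamenevskaya~\cite{Pl}, and were combined with Dehornoy's theorem by Baldwin and Grigsby~\cite{BG}. By~\cite{De}, $\beta$ has a word in which some generator $\sigma_s$ occurs, and always with the same sign. After mirroring, we may assume that the word contains $\sigma_s^{-1}$ but not $\sigma_s$. Let $e$ be its exponent sum.

Let $\psi$ be the oriented resolution with all $n$ circles labelled $v_-$. Its trigrading is $(0,e-n,-n)$. No other generator has $k=-n$, so $[\psi]$ is nonzero and is a lowest weight vector of $V_n$.

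Now change the oriented resolution at one crossing $\sigma_s^{-1}$. The circles in positions $s$ and $s+1$ merge into one inessential circle. Label all $n-1$ circles by $v_-$, and call this generator $\phi$. Its trigrading is $(-1,e-n,2-n)$. The edges of the cube leaving this resolution correspond to the chosen crossing and to the positive crossings. The chosen crossing sends $\phi$ to $\pm\psi$. A positive crossing is a letter $\sigma_r$ with $r\neq s$, so it merges two distinct circles labelled $v_-$ and contributes zero. Therefore
\[
\partial_0\phi=0,\qquad \partial_-\phi=\pm\psi .
\]
In particular $[\phi]\neq0$. Since $V_n$ lies in homological degree $0$, the class $[\phi]$ is a lowest weight vector of $V_{n-2}$.

Thus $(i,j-k)$ equals $(0,e)$ on $V_n$ and $(-1,e-2)$ on $V_{n-2}$. The grading $j-k-2i$ equals $e$ on both. The graded form of (A4) now gives (b).

For (a), the kernel of $\partial_-\colon V_{n-2}\to V_n$ is invariant under $f$, by (A1). Every nonzero $f$-invariant subspace of $V_{n-2}$ contains $[\phi]$, so this kernel is zero. The cokernel consists of the weights $n$ and $n-2$ of $V_n$. Both lie in homological degree $0$, so there are no further differentials. Hence $\Kh(J;\C)$ has dimension two, and lies in $i=0$ and $j=e+n-1\pm1$.

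Consider the long exact sequence relating reduced and unreduced homology. Its connecting map is an endomorphism of $\widetilde{\Kh}(J;\C)$ that raises $i$ by one, and its kernel and cokernel lie in $i=0$. The highest nonzero degree lies in the kernel, and the lowest injects into the cokernel. So $\widetilde{\Kh}(J;\C)$ lies in $i=0$, the connecting map vanishes, and the reduced homology has dimension one. By~\cite{KM}, $J$ is the unknot. Its quantum gradings are then $\pm1$, so $e=1-n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:annulus}]
Orient $L=J\cup U$ to have linking number $n$. Let $a_1$ and $x$ correspond to $J$, and let $a_2$ and $y$ correspond to $U$. By (b) and (F4), the space $N=\widehat{\HFL}(L)$ is thin and $\dim N\leq4n$.

\emph{The top row.} Morton's formula~\cite{Mo} gives
\[
\Delta_L(x,y)\doteq\det\bigl(I-y\,\rho_\beta(x)\bigr),
\]
where $\rho_\beta$ is the reduced Burau matrix of the braid $\beta$ in (a). Its determinant is $(-x)^e$, where $e$ is the exponent sum. (With these conventions $\sigma_1\cdots\sigma_{n-1}$ gives $1+xy+\dots+(xy)^{n-1}$, the polynomial of the positive torus link.) The extreme terms in $y$ are $1$ and $\pm x^ey^{n-1}$. After symmetrizing, the top term is $\pm x^{e/2}y^{(n-1)/2}$.

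Since $N$ is thin, its dimensions are the absolute values of the coefficients in (F1). Substituting $e=1-n$, we find that the row $a_2=n/2$ has exactly two generators, at
\begin{equation}\label{eq:top}
(1-n/2,\ n/2)\qquad\text{and}\qquad(-n/2,\ n/2).
\end{equation}

\emph{The double complex.} By thinness, the differential in (F2) lowers $a_1+a_2$ by exactly one. It is therefore a sum $d_1+d_2$ of maps of bidegrees $(-1,0)$ and $(0,-1)$. Both components of $L$ are unknots, so (F2) gives the following.
\begin{itemize}
\item $H(N,d_1)$ has dimension two and lies in the row $a_2=n/2$. It thus occupies the two gradings in~\eqref{eq:top}.
\item $H(N,d_2)$ lies in the column $a_1=n/2$.
\item $H(N,d_1+d_2)$ has dimension two.
\end{itemize}

A finite-dimensional double complex over a field is a direct sum of squares and zigzags; see~\cite[Section~12.1]{OS1}. Squares have no total homology, and neither do zigzags with an even number of generators. A zigzag with $2m+1$ generators has one-dimensional total homology. One of its ends generates its $d_1$-homology and the other generates its $d_2$-homology. The two ends have the same value of $a_1+a_2$, and their $a_1$-gradings differ by $m$.

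\emph{Counting generators.} It follows that $N$ has exactly two odd zigzags. They start at the two points in~\eqref{eq:top} and end in the column $a_1=n/2$. The first has $m=n-1$, with ends on the line $a_1+a_2=1$. The second has $m=n$, with ends on the line $a_1+a_2=0$. Together they have
\[
(2n-1)+(2n+1)=4n
\]
generators, so they make up all of $N$.

Along a zigzag, $a_1+a_2$ differs by at most one from its value at the ends. So $a_1+a_2\geq-1$ on $N$, and the symmetry in (F1) gives $a_1+a_2\leq1$. By (F3), $L$ has a Seifert surface without closed components and with nonnegative Euler characteristic. This surface is connected, because the linking number is nonzero. It has two boundary components, so it is an annulus.
\end{proof}

\begin{cor}
Let $L$ be any annular link and let $n\geq1$. If $\AKh(L;\F_2)\cong\AKh(B_n;\F_2)$ as triply graded spaces, then $L$ is isotopic to $B_n$.
\end{cor}

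\begin{proof}
We have $\chi_L(t)=t^n+t^{-n}$. By Proposition~\ref{prop:euler}, $L$ is a knot with winding number $n$. Theorem~\ref{thm:annular} shows that it is $B_n$ or its mirror. These coincide for $n=1$. For $n\geq2$, the generator with $k=-n$ has $j=-1$ for $B_n$ and $j=1-2n$ for the mirror.
\end{proof}

\section{Detecting $T(2,2g+1)$ among periodic knots}

Table~\ref{tab:kh} records the Khovanov homology of $T(2,n)$ for $n=2g+1$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$i$ & $0$ & $0$ & $2m$ & $2m+1$ & $2m+1$\\ \hline
$j$ & $n-2$ & $n$ & $n+4m-2$ & $n+4m$ & $n+4m+2$\\ \hline
$\Kh^{i,j}$ & $\Z$ & $\Z$ & $\Z$ & $\Z/2\Z$ & $\Z$\\ \hline
\end{tabular}
\caption{The nonzero groups $\Kh^{i,j}(T(2,n);\Z)$, where $1\leq m\leq g$~\cite{Kh}.}\label{tab:kh}
\end{table}

\begin{thm}\label{thm:periodic}
Let $n\geq3$ be odd, and let $K$ be a periodic knot with $\Kh(K;\Z)\cong\Kh(T(2,n);\Z)$ as bigraded groups. If $K$ has no odd period, assume also that $\Delta_K\doteq\Delta_{T(2,n)}$ modulo $2$. Then $K=T(2,n)$.
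\end{thm}

We treat period two and odd prime periods separately. Suppose $K$ has prime period $p$, and let $\lambda$ be the absolute value of its linking number with the axis. The quotient $J$ is an annular knot with winding number $\lambda$. Since $K$ is connected, $\lambda$ is coprime to $p$, and in particular $\lambda\geq1$.

\begin{prop}\label{prop:two}
If $K$ has period two, then $\dim\Kh(K;\F_2)\geq2\lambda$. Equality holds only if $K=T(2,\pm\lambda)$.
\end{prop}

\begin{prop}\label{prop:odd}
Suppose $K$ has odd prime period $p$. Suppose also that, for some odd $c$, the part of $\Kh(K;\F_p)$ in quantum gradings congruent to $c$ modulo $4$ has dimension one. Then $K=T(2,m)$ for some odd $m$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:periodic} from Propositions~\ref{prop:two} and~\ref{prop:odd}]
If $K$ has an odd period, then it has an odd prime period $p$. The torsion in Table~\ref{tab:kh} disappears over $\F_p$. The only remaining generator with $j\equiv n$ modulo $4$ is the one at $(0,n)$. So $K=T(2,m)$ by Proposition~\ref{prop:odd}, and the Jones polynomial gives $m=n$.

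Otherwise $K$ has period two. Murasugi's congruence~\cite{Mu} states that
\[
\Delta_K(t)\doteq\Delta_J(t)^2\,(1+t+\dots+t^{\lambda-1})\pmod 2.
\]
By hypothesis the left side is $1+t+\dots+t^{n-1}$ modulo $2$, up to a unit. This polynomial divides $t^n-1$, which is squarefree over $\F_2$ because $n$ is odd. So $\Delta_J$ is a unit modulo $2$, and $\lambda=n$. Table~\ref{tab:kh} gives $\dim\Kh(K;\F_2)=2n$. Proposition~\ref{prop:two} then shows that $K=T(2,\pm n)$, and the Jones polynomial fixes the sign.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Summing (A3) over $q$ and applying Theorem~\ref{thm:annular} gives
\[
\dim\Kh(K;\F_2)\geq\dim\AKh(J;\F_2)\geq2\lambda .
\]
If equality holds, then $J$ is $B_\lambda$ or its mirror. An annular isotopy of $J$ lifts to an isotopy of $K$. So, up to mirroring, $K$ is the closure of $(\sigma_1\cdots\sigma_{\lambda-1})^2$, which is $T(2,\lambda)$.
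\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
By universal coefficients, (A3) remains true with $\AKh(J;\C)$ on the right side. Decompose $\AKh(J;\C)$ into irreducible representations, on each of which $j-k$ is constant. On a summand $V_a$, the quantity $q=p(j-k)+k$ takes $a+1$ values in steps of two. These values are odd, since $\Kh(K;\F_p)$ lies in odd quantum gradings. At least one of them is congruent to $c$ modulo $4$ if $a\geq1$, and at least two are if $a\geq3$.

The hypothesis therefore allows at most one nontrivial summand, and that summand is $V_1$ or $V_2$. By Corollary~\ref{cor:bound}, $V_\lambda$ is a summand. Hence $\lambda\leq2$, the top annular grading is $\lambda$, and the dimension there is one. By (A2), $J$ is the closure of a braid $\beta$ on at most two strands. Then $K$ is the closure of $\beta^p$, so it is $T(2,m)$ for some odd $m$.
\end{proof}

\end{document}
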